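# The Soul Conjecture for Almost Smooth Alexandrov Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call an Alexandrov space almost smooth if its regular points form an open set on which the metric is smooth. Let $X$ be a complete non-compact almost smooth space of curvature $\ge 0$, with a soul $S$. We show that the Sharafutdinov retraction $X\to S$ is a submetry, and that the Soul Conjecture holds for $X$, provided that $S$ contains one regular point of $X$. The dimension and the codimension of $S$ are arbitrary, and $S$ may be singular. For spaces that are locally orbit spaces, and for polyhedral spaces, we prove the same conclusions with no condition on $S$. The main tool is a rigidity property of finite geodesic nets, valid in every compact non-negatively curved Alexandrov space without boundary.

## 0. Introduction

Let $M$ be a complete non-compact Riemannian manifold with $\sec_M\ge0$. Then $M$ contains a soul $S$ ([CG]), and there is a distance non-increasing retraction $\phi:M\to S$ ([Sh]). Perel'man proved that $\phi$ is a Riemannian submersion, and that $S$ is a point if the curvature is positive somewhere ([Pe3]).

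In this paper, we extend these two results to a large class of singular spaces. Write $\mathrm{Alex}^n(0)$ for the class of complete $n$-dimensional Alexandrov spaces of curvature $\ge0$. A non-compact $X\in \mathrm{Alex}^n(0)$ still has a soul $S$, which is compact, convex and without boundary, and a $1$-Lipschitz Sharafutdinov retraction $\phi:X\to S$ ([Pe1]). The following problem goes back to [Pe3] (cf. [LR]).

**Conjecture 0.1.**

(0.1.1) (Submetry Conjecture) $\phi$ is a submetry, i.e., $\phi(B_r(x))=B_r(\phi(x))$ for all $x\in X$ and $r>0$.

(0.1.2) (Soul Conjecture) If $X$ has curvature $\ge\kappa>0$ on a non-empty open set, then $S$ is a point.

The conjecture has been verified when $S$ has dimension or codimension one ([SY]), when $S$ has codimension two and $X$ is topologically nice ([Li]), and when all normal directions at a regular point of $S$ are tangent to rays ([LR]). Rong and Wang proved it in dimension four ([RW2]), using their rigidity theorem for finite quotients of joins ([RW1]). A general result on (0.1.2) was announced in the preprint [CDM]. The later papers [Li], [RW2] and [LR] treat the conjecture as open, and we do not use [CDM].

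Let $X^\circ$ be the set of regular points of $X$, i.e., of points whose tangent cone is $\mathbb R^n$. We call $X$ *almost smooth* if $X^\circ$ is open and locally isometric to a smooth Riemannian manifold. Nothing more is assumed on the singular set $X\setminus X^\circ$, on its tangent cones, or on the growth of curvature near it.

Our main result does not require $X$ to be non-compact.

**Theorem A.** *Let $X\in\mathrm{Alex}^n(0)$ be almost smooth. Let $S\subset X$ be a compact convex subset without boundary with $0<\dim(S)<n$, and let $\phi:X\to S$ be a $1$-Lipschitz retraction. If $S\cap X^\circ\ne\emptyset$, then*

(A1) *$\phi(x)$ is the unique point of $S$ nearest to $x$, for every $x\in X$;*

(A2) *$\phi$ is a submetry;*

(A3) *at every point of $X^\circ$ there is a plane of zero sectional curvature.*

**Corollary 0.2.** *Conjecture 0.1 holds for every almost smooth $X$ whose soul is not contained in the singular set. It also holds for every almost smooth $X$ whose singular set has Hausdorff dimension less than $2$.*

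Our second result allows $S$ to lie inside the singular set. By an *orbit space* we mean a quotient $M/G$ of a smooth Riemannian manifold by a compact Lie group of isometries. We put no curvature condition on $M$.

**Theorem B.** *The conclusions of Theorem A remain true if the condition $S\cap X^\circ\neq\emptyset$ is replaced by the following one. Every regular point $p$ of $S$ has a neighborhood in $X$ which is isometric either to an open subset of an orbit space, or to a neighborhood of the vertex of a Euclidean cone, with $p$ as the vertex.*

**Corollary 0.3.** *Conjecture 0.1 holds if $X$ is locally isometric to orbit spaces, or if $X$ is a Euclidean polyhedral space.*

**Remark 0.4.** We do not prove Conjecture 0.1 in full. Spaces with a dense singular set are not covered, and neither are souls lying inside singular sets more general than those of Theorem B. However, Key Lemmas 1.4 and 1.5, which handle the singularities of the soul, use no smoothness. Smoothness is needed only for the strips of Section 4.

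**Remark 0.5.** Widening flat strips step by step with Berger's comparison is Perel'man's idea ([Pe3]). Property (1.3.1) below is known for barycenters ([Yo]). For the density of stationary geodesic nets with integer weights in generic Riemannian manifolds, see [LS]. Our nets have real weights, and come from a local minimization.

Let us describe the approach. Perel'man maximizes $|p\,\phi(\exp_p rv)|$ over unit normal vectors $v$, and then prolongs the geodesic from $\phi(\exp_prv)$ beyond $p$. In our setting there are two obstacles. The maximum may occur at a singular point of $S$, where no geodesic can be prolonged. Moreover, a strip may run into the singular set of $X$.

We replace $S$ by a finite, $\varepsilon$-dense configuration of points which locally minimizes an energy (Key Lemma 1.4). The vertices and edges of such a *balanced net* automatically avoid the singular points of $S$. At each vertex the edges are in equilibrium, with positive weights. Hence, when the vertices are moved, the weighted first variations of the edges cancel. Averaging over the normal holonomy of the net turns this into a Gronwall inequality, which replaces the maximum principle (Key Lemma 1.5).

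The same minimality removes the second obstacle. The top of a system of flat strips over the net is again in equilibrium, and a point in equilibrium with a regular neighbor is regular (Lemma 1.3).

## 1. The Geometry of Balanced Nets

For $Y\in\mathrm{Alex}^n(0)$ and $y\in Y$, let $T_yY$ be the tangent cone, and put $\langle u,v\rangle=|u||v|\cos\angle(u,v)$. We write $\log_yx=|yx|\uparrow_y^x$, for any choice of a minimal geodesic $[yx]$. By the splitting theorem, $T_yY=L_y\times C$, where the Euclidean space $L_y$ is the union of the origin and the lines through it. Let $\omega_n$ be the volume of the unit ball in $\mathbb R^n$. We will use the following known facts.

**Theorem 1.1.** *Let $Y\in \mathrm{Alex}^n(0)$ and $y\in Y$.*

(1.1.1) ([Pet2]) *There is a $1$-Lipschitz map $\mathrm{gexp}_y:T_yY\to Y$ such that $\mathrm{gexp}_y(\log_yx)=x$. In particular, $\log_y$ is distance non-decreasing.*

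(1.1.2) ([Pet2]) *Every $u\in T_yY$ has a polar vector $u^*$, i.e., $|u^*|\le|u|$ and $\langle u,v\rangle+\langle u^*,v\rangle\ge0$ for all $v\in T_yY$.*

(1.1.3) ([Pet1]) *If one endpoint of a minimal geodesic is regular, then so are all its interior points.*

(1.1.4) ([BGP], [OS]) *The density $\theta(y)=\lim_{r\to0}\mathrm{vol}(B_r(y))/(\omega_nr^n)$ equals the density of $T_yY$ at its origin. We have $\theta(y)\le1$, with equality exactly when $y$ is regular. Almost every point of $Y$ is regular, and is an interior point of a minimal geodesic from $y$.*

(1.1.5) ([Pe2], [GP]) *If $Y$ is compact, then it is locally contractible, and thus embeds in some $\mathbb R^d$ as a neighborhood retract. If also $\partial Y=\emptyset$, then $Y$ has a $\mathbb Z_2$-fundamental class, and thus every map $Y\to Y$ homotopic to the identity is onto.*

(1.1.6) ([Ya], cf. Lemma 1.3 in [RW1]) *Let $S\subset Y$ be compact, convex and without boundary, and let $p\in S$ be nearest to $x\notin S$. Then $[px]$ is perpendicular to every direction of $S$ at $p$.*

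By a *cost* we mean a smooth function $\psi:[0,\infty)\to\mathbb R$ with $\psi'>0$. In Sections 1–3, $S\in\mathrm{Alex}^k(0)$ is any compact space without boundary, with $k\ge1$.

**Definition 1.2.** A *balanced net* in $S$ consists of vertices $p_1,\dots,p_N$ (not necessarily distinct), and of a minimal geodesic $[p_ip_j]$ (an edge) and a cost $\psi_{ij}=\psi_{ji}$ for each pair $i\ne j$, such that:

(1.2.1) $(p_1,\dots,p_N)$ is a local minimum on $S^N$ of
$$\mathcal E(x_1,\dots,x_N)=\sum_{i<j}\psi_{ij}(|x_ix_j|^2);$$

(1.2.2) each $p_i$ is a regular point of $S$, and the vectors $e_{ij}=\log_{p_i}p_j$ span $T_{p_i}S$.

The *weights* of the net are $w_{ij}=\psi_{ij}'(|p_ip_j|^2)>0$.

By (1.1.3), the edges consist of regular points of $S$. The next lemma will be applied both in $S$ and in $X$.

**Lemma 1.3.** *Let $Y\in\mathrm{Alex}^n(0)$, let $y_1,\dots,y_m\in Y$, and let $\psi_1,\dots,\psi_m$ be costs. Suppose that $x\mapsto\sum_j\psi_j(|xy_j|^2)$ has a local minimum at $y$. Put $e_j=\log_yy_j$ and $w_j=\psi_j'(|yy_j|^2)$. Then*

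(1.3.1) *$e_j\in L_y$ for all $j$, and $\sum_jw_je_j=0$;*

(1.3.2) *if one of the points $y_j$ is regular, then $y$ is regular.*

*Proof.* (1.3.1) For small $u\in T_yY$ and $x=\mathrm{gexp}_yu$, (1.1.1) gives
$$\psi_j(|xy_j|^2)\le\psi_j(|yy_j|^2)-2w_j\langle u,e_j\rangle+C|u|^2.\tag{1.1}$$
By minimality and scaling, $\sum_jw_j\langle u,e_j\rangle\le0$ for all $u\in T_yY$. Apply this to both $u$ and $u^*$. By (1.1.2), we get $\langle u,e_j\rangle+\langle u^*,e_j\rangle=0$ for every $j$. For $u=e_j$, this says that $e_j^*$ is opposite to $e_j$. Hence $e_j\in L_y$. Now take $u=\sum_jw_je_j\in L_y$ to see that this vector is zero.

(1.3.2) Assume that $y_1$ is regular and that $l=|yy_1|>0$. Write $T_yY=\mathbb R\times C'$ with $e_1=(l,o)$. For small $u\in C'$, let $x=\mathrm{gexp}_y(0,u)$. By (1.3.1),
$$\sum_{j>1}w_j\langle (0,u),e_j\rangle=-w_1\langle(0,u),e_1\rangle=0.$$
Thus minimality, together with (1.1) for $j>1$, gives
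$$|xy_1|\ge l-C|u|^2.\tag{1.2}$$

Fix a small $t>0$, and let $q\in[yy_1]$ with $|yq|=t$. By (1.1.3), $q$ is regular. Let $r\le t^2$ and $z\in B_r(q)$. Write $\log_yz=(s,u)$ and $\log_qz=(a,b)\in\mathbb R\times\mathbb R^{n-1}$, where the first axis points to $y_1$. Since $[yq]$ is the only minimal geodesic from $y$ to $q$, we have $(s,u)\to(t,o)$ as $r\to0$.

By (1.1.1), $z$ is at distance at most $s$ from $x=\mathrm{gexp}_y(0,u)$. So (1.2) gives $|zy_1|\ge l-s-C|u|^2$. Since $|yz|^2=s^2+|u|^2$, it follows that
$$|yz|+|zy_1|-l\ge\Big(\frac1{2(t+r)}-C\Big)|u|^2.\tag{1.3}$$
On the other hand, (1.1.1) at $q$ gives
$$|yz|\le t+a+\frac{|b|^2}{2(t-r)},\qquad |zy_1|\le l-t-a+\frac{|b|^2}{2(l-t-r)}.\tag{1.4}$$
Comparing (1.3) with (1.4), we get $|u|\le(1+C_1t)|b|$, with $C_1$ independent of $t$ and $r$. For fixed $t$, (1.4) and the triangle inequality give $|yz|=t+a+O(r^2)$, and hence $s=t+a+O(r^2)$.

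Therefore $\log_yB_r(q)$ lies in the ball of radius $(1+C_1t)r+o(r)$ about $(t,o)$. This ball is a translate of a ball about the origin, and its image under $\mathrm{gexp}_y$ contains $B_r(q)$. Comparing volumes as $r\to0$, we get
$$1=\theta(q)\le(1+C_1t)^n\theta(y).$$
Letting $t\to0$ shows that $\theta(y)=1$. $\square$

The following two properties are the core of the paper.

**Key Lemma 1.4.** *For every $\varepsilon>0$, there is a balanced net in $S$ whose vertices are $\varepsilon$-dense.*

**Key Lemma 1.5.** *Fix a balanced net in $S$. Let $E_1,\dots,E_N$ be compact metric spaces with Borel probability measures $\mu_i$ of full support. Let $\tau_{ij}:E_i\to E_j$ be measure preserving homeomorphisms with $\tau_{ji}=\tau_{ij}^{-1}$. Let $h_i:E_i\times[0,R]\to S$ be continuous maps, $1$-Lipschitz in the second variable, such that $h_i(e,0)=p_i$ and*
$$|h_i(e,r)\,h_j(\tau_{ij}e,r')|^2\le|p_ip_j|^2+(r-r')^2\tag{1.5}$$
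*for all $i\ne j$, $e\in E_i$ and $r,r'\in[0,R]$. Then $h_i\equiv p_i$ for all $i$.*

We end this section by showing that the points of $S$ nearest to a generic point are generic.

**Lemma 1.6.** *Suppose that $S$ is a convex subset of $X\in\mathrm{Alex}^n(0)$, and that $A\subset S$ has zero $k$-dimensional measure. Then the points of $X$ which have a nearest point of $S$ in $A$ form a set of zero volume.*

*Proof.* Fix $R>0$. Let $B\subset S$ be a closed ball of small radius $\delta$. Let $Z$ be the set of $x\in X$ with $|xS|\le R$ which have a nearest point in $B$. By a covering argument, it suffices to show that $\mathrm{vol}(Z)\le C\delta^k$. Here $c$ and $C$ denote positive constants independent of $B$.

For $a\in B$, consider the midpoints of minimal geodesics of $S$ from $a$ to points of $B$. They lie in the concentric ball $2B$, and by Toponogov's comparison they fill a volume at least $2^{-k}\mathrm{vol}(B)$. By Fubini's theorem, there is a regular point $q$ of $S$ in $2B$ which is such a midpoint for a set of points $a$ of volume at least $c\delta^k$.

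By (1.1.1), the corresponding vectors $\log_qa$ fill an outer measure at least $c\delta^k$ in the $\delta$-ball of $T_qS=\mathbb R^k$. So we can choose $u_1,\dots,u_k$ among them with $|\det(u_1,\dots,u_k)|\ge c\delta^k$. Note that each of $\pm u_i$ is the logarithm of a point of $S$.

Let $x\in Z$, and let $v=\log_qx\in T_qX=\mathbb R^k\times C'$. By (1.1.6) and (1.1.1), $|v|^2\le|xS|^2+9\delta^2$. By (1.1.1) again,
$$|xS|^2\le|v|^2\mp2\langle v,u_i\rangle+\delta^2.$$
Hence $|\langle v,u_i\rangle|\le5\delta^2$ for all $i$, and the $\mathbb R^k$-component of $v$ has length at most $C\delta$. The vectors with this property and with $|v|\le R+1$ fill a volume at most $C\delta^k$. Their image under $\mathrm{gexp}_q$ contains $Z$. $\square$

## 2. Proof of Key Lemma 1.4

We minimize $\mathcal E$ in a class of configurations which, for a topological reason, cannot leave a hole in $S$. We may assume that $\varepsilon$ is small.

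By (1.1.5), embed $S$ in $\mathbb R^d$, with a retraction $\pi$ from a neighborhood onto $S$. Choose $\eta>0$ with the following property: if $A\subset S$ has diameter at most $\eta$, then $\pi$ is defined on the Euclidean convex hull of $A$, and maps it into $B_\varepsilon(a)$ for every $a\in A$.

Cover $S$ by open balls $B_{\eta/4}(a_i)$, $1\le i\le N$, and let $\{\chi_i\}$ be a subordinate partition of unity. Write $i\sim j$ if $i\ne j$ and the two balls meet, so that $|a_ia_j|<\eta/2$. Let $U$ be the path component of $a=(a_1,\dots,a_N)$ in the open set
$$\{x\in S^N\mid |x_ix_j|<\eta\text{ whenever }i\sim j\}.$$
Then $U$ is open, and each $x\in\bar U\setminus U$ satisfies $|x_ix_j|=\eta$ for some $i\sim j$.

**Claim:** *For every $x\in U$, the set $\{x_1,\dots,x_N\}$ is $\varepsilon$-dense.*

Indeed, the map
$$F_x:S\to S,\qquad F_x(z)=\pi\Big(\sum_i\chi_i(z)x_i\Big),$$
is well defined and depends continuously on $x\in U$. Applying $\pi$ to the linear homotopy shows that $F_a$ is homotopic to the identity. Hence so is $F_x$, and by (1.1.5) it is onto. Since every value of $F_x$ is within $\varepsilon$ of some $x_i$, the claim follows.

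Now define the costs
$$\psi_{ij}(u)=\lambda u+(u/\eta^2)^m\quad\text{if }i\sim j,\qquad \psi_{ij}(u)=\lambda u\quad\text{otherwise}.$$
Choose the integer $m$ so large, and $\lambda>0$ so small, that $\mathcal E(a)<1$. Since $\mathcal E\ge1$ on $\bar U\setminus U$, the minimum of $\mathcal E$ on $\bar U$ is attained at some $(p_1,\dots,p_N)\in U$. This configuration is $\varepsilon$-dense and satisfies (1.2.1). Choose the edges arbitrarily.

It remains to check (1.2.2). Fix $i$. By (1.3.1), the vectors $e_{ij}$ lie in $L_{p_i}$. Suppose that their span has dimension at most $k-1$. Choose a maximal $\varepsilon$-separated set of vertices, and let $N'$ be its cardinality. This set is $2\varepsilon$-dense in $S$, and by (1.1.1) its image under $\log_{p_i}$ is $\varepsilon$-separated. Therefore
$$\frac{\mathrm{vol}(S)}{\omega_k(2\varepsilon)^k}\le N'\le\Big(1+\frac{2\,\mathrm{diam}(S)}{\varepsilon}\Big)^{k-1},$$
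which is impossible for small $\varepsilon$. So the span has dimension $k$, and $T_{p_i}S=L_{p_i}=\mathbb R^k$. $\square$

## 3. Proof of Key Lemma 1.5

In this section, $C$ denotes constants which depend only on the net. For $q\in S$, put
$$a_{ij}(q)=\tfrac12\big(|p_ip_j|^2-|qp_j|^2\big).$$
A lower curvature bound gives only upper estimates for distances. At a balanced net, minimality supplies the lower ones.

**Lemma 3.1.** *Let $i\ne j$ and $q,q'\in S$, and put $\rho=|p_iq|$ and $\rho'=|p_jq'|$. Then*

(3.1.1) $\big|\sum_{l\ne i}w_{il}a_{il}(q)\big|\le C\rho^2$;

(3.1.2) *$\rho\le C\max_{l\ne i}(-a_{il}(q))$, provided that $\rho\le1/C$;*

(3.1.3) $|qq'|^2\ge|p_ip_j|^2-2a_{ij}(q)-2a_{ji}(q')-C(\rho^2+\rho'^2)$.

*Proof.* Let $x\in S^N$ be the configuration with $x_i=q$, $x_j=q'$ and $x_l=p_l$ otherwise. Put
$$V_l=\log_{p_l}x_l,\qquad Q=\rho^2+\rho'^2,\qquad \lambda_{lm}=-2\langle e_{lm},V_l\rangle-2\langle e_{ml},V_m\rangle.$$
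If $z$ is the midpoint of the edge $[p_lp_m]$, then by (1.1.1)
$$|x_lx_m|^2\le2|x_lz|^2+2|zx_m|^2\le|p_lp_m|^2+\lambda_{lm}+2Q.\tag{3.1}$$
Consequently,
$$\psi_{lm}(|x_lx_m|^2)-\psi_{lm}(|p_lp_m|^2)-w_{lm}\lambda_{lm}\le CQ.\tag{3.2}$$
By (1.3.1), $\sum_{l<m}w_{lm}\lambda_{lm}=0$. By (1.2.1), the left sides of (3.2) therefore have a non-negative sum when $Q$ is small. Hence each of them is at least $-CQ$. Take the pair $\{i,j\}$, and expand $\psi_{ij}$ at $|p_ip_j|^2$. Together with (3.1), this gives
$$\big||qq'|^2-|p_ip_j|^2-\lambda_{ij}\big|\le CQ.\tag{3.3}$$
After enlarging $C$, (3.3) holds for all $q$ and $q'$.

Taking $q'=p_j$, we get $a_{ij}(q)=\langle e_{ij},V_i\rangle+O(\rho^2)$ for every $j\ne i$. Now (3.1.1) follows from (1.3.1), and (3.1.3) follows from (3.3). Finally, the vectors $e_{il}$ span $T_{p_i}S$, and a combination of them with positive coefficients vanishes. So there is $c>0$ with $\max_l\langle-e_{il},V\rangle\ge c|V|$ for all $V$, which gives (3.1.2). $\square$

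*Proof of Key Lemma 1.5.* It suffices to prove the conclusion for $r\le r_1$, where $r_1\in(0,1]$ depends only on the net, because we can then shift the parameter and repeat.

Write $\rho_i(e,r)=|p_i\,h_i(e,r)|\le r$ and $a_{ij}(e,r)=a_{ij}(h_i(e,r))$, and let
$$D(r)=\sum_i\int_{E_i}\rho_i(e,r)^2\,d\mu_i.$$
By (1.5) and (3.1.3), there is a constant $C_0$ such that
$$a_{ij}(e,r)+a_{ji}(\tau_{ij}e,r')\ge-(r-r')^2-C_0\big(\rho_i(e,r)^2+\rho_j(\tau_{ij}e,r')^2\big).\tag{3.4}$$
In particular,
$$b_{ij}(e,r)=a_{ij}(e,r)+a_{ji}(\tau_{ij}e,r)+C_0\big(\rho_i(e,r)^2+\rho_j(\tau_{ij}e,r)^2\big)\ge0.$$
The weights are symmetric, and the maps $\tau_{ij}$ preserve the measures. So (3.1.1) gives
$$\sum_{i\ne j}w_{ij}\int b_{ij}\,d\mu_i\le2\sum_i\int\sum_{j\ne i}w_{ij}a_{ij}\,d\mu_i+CD(r)\le CD(r).$$
Thus the functions $\sigma_i=C_0\rho_i^2+\sum_{j\ne i}b_{ij}$ satisfy
$$0\le\sigma_i(e,r)\le Cr,\qquad\sum_i\int\sigma_i(e,r)\,d\mu_i\le CD(r).\tag{3.5}$$

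Eliminating $a_{ji}(\tau_{ij}e,r')$ between (3.4) and the definition of $b_{ij}(e,r')$, we get
$$a_{ij}(e,r')-a_{ij}(e,r)\le(r-r')^2+\sigma_i(e,r)+\sigma_i(e,r').\tag{3.6}$$
Fix $e$, $r$ and $\delta>0$. For $\vartheta\in(0,\delta)$, add up (3.6) along the positive terms of the sequence
$$r,\quad r-\vartheta,\quad r-\vartheta-\delta,\quad r-\vartheta-2\delta,\ \dots,$$
followed by $0$. The squares of the steps sum to at most $\delta r$, and $a_{ij}$ and $\sigma_i$ vanish at $0$. Averaging over $\vartheta$, we obtain
$$-a_{ij}(e,r)\le\sigma_i(e,r)+\delta r+\frac2\delta\int_0^r\sigma_i(e,t)\,dt.$$
Take the infimum over $\delta$, and apply (3.1.2). For small $r$, this gives
$$\rho_i(e,r)^2\le C\sigma_i(e,r)^2+Cr\int_0^r\sigma_i(e,t)\,dt.$$
Integrating over $E_i$ and using both parts of (3.5), we conclude that
$$D(r)\le Cr\max_{[0,r]}D.$$
Hence $D=0$ on $[0,r_1]$ once $Cr_1<1$. Since $\mu_i$ has full support and $h_i$ is continuous, $h_i=p_i$ there. $\square$

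## 4. Proof of Theorem A

Let $X$, $S$ and $\phi$ be as in Theorem A, and put $k=\dim(S)$. The condition $S\cap X^\circ\ne\emptyset$ will be used only at the end of this section.

**Definition 4.1.** Let $\gamma:[0,l]\to S$ be a unit speed minimal geodesic. A *strip* of width $r$ over $\gamma$, with bound $\Lambda>0$, is a continuous map $c:[0,l]\times[0,r]\to X$ with $c(s,0)=\gamma(s)$ such that, for $t>0$:

(4.1.1) $c$ takes values in $X^\circ$, and the curves $c(s,\cdot)$ are unit speed geodesics of $X^\circ$ which depend piecewise smoothly on $s$;

(4.1.2) the planes containing $\partial_tc$ have curvature at most $\Lambda$;

(4.1.3) the Jacobi field $J=\partial_sc$ is perpendicular to $\partial_tc$, and $|J|\to1$ and $J'\to0$ as $t\to0$.

The strip is *flat* if $J'\equiv0$. In this case the plane $J\wedge\partial_tc$ has zero curvature.

The following is Berger's comparison.

**Lemma 4.2.** *Let $c$ be a strip of width $r$ with bound $\Lambda$. Suppose that $J'=0$ for $0<t\le r_0$, where $r_0\ge0$ and $r-r_0<\pi/(2\sqrt\Lambda)$. Then $c$ is $1$-Lipschitz on the Euclidean rectangle. If every curve $c(\cdot,t)$ has length at least $l$, then $c$ is flat.*

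*Proof.* Along $c(s,\cdot)$, let $\mathcal R$ be the Jacobi operator, so that $0\le\mathcal R\le\Lambda$. The solution of $W'+W^2+\mathcal R=0$ with $W(r_0)=0$ exists on $[r_0,r]$, and $W\le0$. Since $J'=WJ$, we get $|J|\le1$, and the first assertion follows from (4.1.3). Under the length assumption, $|J|\equiv1$. Then $\langle WJ,J\rangle=0$, and so $J'=WJ=0$. $\square$

At a regular point $p$ of $S$, we have $T_pX=T_pS\times C(\nu_p)$, where $\nu_p=(\Sigma_pS)^\perp$. Let $\nu_p^\circ$ be the set of $v\in\nu_p$ which are regular points of $T_pX$. Any isometry $\nu_p\to\nu_q$ maps $\nu_p^\circ$ onto $\nu_q^\circ$.

**Definition 4.3.** A point $p\in S$ is *tame* if some ball $B\subset S$ about $p$ consists of regular points of $S$, and the following hold.

(4.3.1) If a minimal geodesic from $p$ is perpendicular to $S$ and has its interior in $X^\circ$, then its direction lies in $\nu_p^\circ$.

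(4.3.2) Along every minimal geodesic $\gamma\subset B$ from $p$, there are given isometries $\tau_s:\nu_p\to\nu_{\gamma(s)}$, with $\tau_0=\mathrm{id}$.

(4.3.3) For every compact $K\subset\nu_p^\circ$ there are $r,\Lambda>0$ with the following property. For every such $\gamma$ and every $v\in K$, the directions $\tau_sv$ are the initial directions of a strip over $\gamma$ of width $r$ and bound $\Lambda$. This strip depends continuously on $v$.

**Lemma 4.4.** *Fix a balanced net whose edges consist of tame points. Let $v\in\nu_{p_1}^\circ$, and suppose that the geodesic $c_v$ with initial direction $v$ is defined and lies in $X^\circ$ for $0<t\le\ell$. Put $x=c_v(\ell)$. Then*

(4.4.1) $\phi(x)=p_1$;

(4.4.2) *for every $j$ there is $y\in\phi^{-1}(p_j)$ with $|xy|=|p_1p_j|$;*

(4.4.3) *there is a plane of zero curvature at $x$.*

*Proof.* Step 1: The holonomy of the net. Divide each edge into finitely many pieces, each of which, in one of its two orientations, is a geodesic as in (4.3.2). Composing the corresponding isometries or their inverses, we get isometries $\tau_{ij}:\nu_{p_i}\to\nu_{p_j}$ with $\tau_{ji}=\tau_{ij}^{-1}$. If $p_i=p_j$, we take the identity.

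Let $\Gamma_0$ be the group generated by the maps $\tau_{j1}\tau_{ij}\tau_{1i}$, and let $\Gamma$ be its closure in the compact group $\mathrm{Isom}(\nu_{p_1})$. Put $E_1=\Gamma v$ and $E_j=\tau_{1j}E_1$. These are compact subsets of $\nu_{p_j}^\circ$. The Haar measure of $\Gamma$ induces probability measures $\mu_j$ of full support on $E_j$, and $\tau_{ij}$ maps $(E_i,\mu_i)$ to $(E_j,\mu_j)$.

Let $c_e$ denote the geodesic with initial direction $e\in E_i$. By (4.3.3), for each $e\in E_i$ and $j\ne i$ there is a strip over $[p_ip_j]$ with sides $c_e$ and $c_{\tau_{ij}e}$. These strips form a compact family, with a common positive width and a common bound. We prolong them along their geodesics whenever possible.

Call $r\in[0,\ell]$ *admissible* if all these strips exist and are flat up to width $r$, and if $\phi(c_e(t))=p_i$ for all $i$, $e\in E_i$ and $t\le r$. Clearly $0$ is admissible.

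Step 2: *If $r<\ell$ is admissible, then so is $r+\delta$ for small $\delta>0$.* By compactness, the strips extend to a width $r+\delta$, with a common bound. By Lemma 4.2, they are $1$-Lipschitz if $\delta$ is small. Hence the maps
$$h_i(e,t)=\phi(c_e(r+t)),\qquad 0\le t\le\delta,$$
satisfy the assumptions of Key Lemma 1.5, and so $h_i\equiv p_i$. Thus $\phi$ maps each curve $c(\cdot,t)$ of a strip over $[p_ip_j]$ to a curve from $p_i$ to $p_j$. So $c(\cdot,t)$ has length at least $|p_ip_j|$, and the strips are flat by Lemma 4.2.

Step 3: *If $0<r\le\ell$ and all smaller numbers are admissible, then $r$ is admissible.* The strips are $1$-Lipschitz, so they extend continuously to $t=r$. We must show that their tops lie in $X^\circ$.

The point $y(e)=\lim_{t\to r}c_e(t)$ depends continuously on $e\in E_i$, and $\phi(y(e))=p_i$. The top of a strip has length at most $|p_ip_j|$, and $\phi$ is $1$-Lipschitz. So the top is a minimal geodesic, and
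$$|y(e)\,y(\tau_{ij}e)|=|p_ip_j|.\tag{4.1}$$
For $z\in X$ near $y(e)$, (1.2.1) gives
$$\sum_{j\ne i}\psi_{ij}\big(|z\,y(\tau_{ij}e)|^2\big)\ge\sum_{j\ne i}\psi_{ij}\big(|\phi(z)\,p_j|^2\big)\ge\sum_{j\ne i}\psi_{ij}\big(|p_ip_j|^2\big).$$
By (4.1), equality holds at $z=y(e)$. So (1.3.2) applies in $X$. Using it at both ends of an edge, we see that $y(e)$ is regular if and only if $y(\tau_{ij}e)$ is regular.

It follows that the open set $\{e\in E_1\mid y(e)\in X^\circ\}$ is $\Gamma_0$-invariant. It contains $v$, and every $\Gamma_0$-orbit is dense in $E_1$. So it is all of $E_1$. Hence all the points $y(e)$ are regular, and by (1.1.3) all the tops lie in $X^\circ$. The geodesics of the strips then extend smoothly to $t=r$, and the strips remain flat by continuity.

By Steps 2 and 3, $\ell$ is admissible. This gives (4.4.1), and (4.4.2) follows from (4.1). A flat strip over a non-trivial edge at $p_1$ gives (4.4.3). $\square$

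**Proposition 4.5.** *Suppose that almost every point of $S$ is tame. Suppose also that, for all small $\varepsilon>0$, the edges of every $\varepsilon$-dense balanced net consist of tame points. Then* (A1)–(A3) *hold.*

*Proof.* Let $\mathcal D$ be the set of $x\in X^\circ\setminus S$ all of whose nearest points in $S$ are tame. By Lemma 1.6, $\mathcal D$ has full measure, so it is dense in $X$.

Fix $x\in\mathcal D$ and a nearest point $p\in S$, and put $\ell=|px|$ and $v=\uparrow_p^x$. By (1.1.3), (1.1.6) and (4.3.1), we have $v\in\nu_p^\circ$ and $c_v((0,\ell])\subset X^\circ$.

By Key Lemma 1.4, choose $\varepsilon$-dense balanced nets with $\varepsilon\to0$, numbered so that $p_1^\varepsilon\to p$. Transport $v$ along $[pp_1^\varepsilon]$ by (4.3.2), to a direction $v^\varepsilon$. By (4.3.3) and Lemma 4.2, $c_{v^\varepsilon}\to c_v$ uniformly on a fixed interval $[0,r]$ with $r>0$. By continuity of the geodesic flow of $X^\circ$, for small $\varepsilon$ the geodesic $c_{v^\varepsilon}$ stays in $X^\circ$ on $(0,\ell]$, and $x^\varepsilon=c_{v^\varepsilon}(\ell)\to x$.

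Apply Lemma 4.4 to $x^\varepsilon$, and let $\varepsilon\to0$. We get that $\phi(x)=p$, and that there is a plane of zero curvature at $x$. Since the vertices become dense and closed balls in $X$ are compact, we also get:
$$\text{for every }q\in S\text{ there is }y\in\phi^{-1}(q)\text{ with }|xy|=|\phi(x)q|.\tag{4.2}$$
Property (4.2) passes from $\mathcal D$ to all of $X$, which proves (A2). The existence of a plane of zero curvature passes to all of $X^\circ$, which proves (A3).

For (A1), let $x\notin S$ be arbitrary, and let $p$ be a nearest point. An interior point $z$ of $[px]$ has $p$ as its only nearest point. If $z_m\in\mathcal D$ and $z_m\to z$, then the nearest points $\phi(z_m)$ converge to $p$. So $\phi(z)=p$, and letting $z\to x$ gives $\phi(x)=p$. $\square$

*Proof of Theorem A.* Near a point of $S\cap X^\circ$, the set $S$ is a closed convex subset without boundary of a Riemannian manifold, and so a totally geodesic submanifold ([CG]). Such a point is tame: take for $\tau_s$ the parallel transport, and put $c(s,t)=\exp(t\,\tau_sv)$.

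Let $o\in S\cap X^\circ$. By (1.1.4) in $S$ and (1.1.3) in $X$, almost every point of $S$ lies in $X^\circ$.

If $\varepsilon$ is small, then an $\varepsilon$-dense balanced net has a vertex in $X^\circ$, because $X^\circ$ is open. Since $\phi$ is a $1$-Lipschitz retraction, each $p_i$ is a local minimum of $\sum_{j\neq i}\psi_{ij}(|\cdot p_j|^2)$ on $X$, and not only on $S$. By (1.3.2), all vertices lie in $X^\circ$, and by (1.1.3) so do all edges. Now apply Proposition 4.5. $\square$

## 5. Proof of Theorem B

Almost every point of $S$, and every point on an edge of a balanced net, is a regular point of $S$. By Proposition 4.5, it suffices to show that each regular point $p$ of $S$ is tame.

*Case 1: a neighborhood of $p$ is conical.* Near $p$, the pair $(X,S)$ is isometric to $(\mathbb R^k\times C(\nu_p),\ \mathbb R^k\times\{o\})$. Regularity is invariant under dilations and under translations in $\mathbb R^k$, which gives (4.3.1). Take $\tau_s=\mathrm{id}$ and $c(s,t)=(\gamma(s),tv)$. In the smooth part, the planes containing $\partial_tc$ have zero curvature, and $J$ is parallel. So $p$ is tame.

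*Case 2: a neighborhood of $p$ is an open subset of $M/G$.* Let $\tilde p\in M$ lie over $p$, let $H$ be its isotropy group, and let $V$ be the normal space of its orbit. Then $T_pX=V/H$, and $L_p$ is the fixed subspace $V^H$. By the slice theorem, the regular points near $p$ are the principal orbits, and the regular points of $V/H$ are the classes of principal vectors. For small $t>0$, the point $\exp(tv)$ has isotropy group $H_v$. This gives (4.3.1).

We have $T_pS\subset V^H$. So near $p$, the set $S$ lies in the orbit type stratum of $p$, which is a Riemannian manifold. Being convex and without boundary, $S$ is a totally geodesic submanifold of this stratum.

A short geodesic $\gamma\subset S$ from $p$ lifts to $\tilde\gamma(s)=\exp(s\xi)$ with $\xi\in V^H$, and all points of $\tilde\gamma$ have isotropy group $H$. Let $V_s$ be the normal space of the orbit at $\tilde\gamma(s)$. For $v\in V$, define $v(s)\in V_s$ by
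$$v(0)=v,\qquad \nabla_sv(s)\perp V_s.\tag{5.1}$$
This is an $H$-equivariant linear isometry $V\to V_s$. On $V^H$ it induces the parallel transport of the stratum, so it maps $T_pS$ onto $T_{\gamma(s)}S$. Hence it induces isometries $\tau_s$ as in (4.3.2).

Let $v\perp T_pS$ be a principal unit vector. Put $\tilde c(s,t)=\exp(t\,v(s))$, and let $c$ be its projection to $X$. For small $t>0$, $\tilde c(s,\cdot)$ is a horizontal geodesic through principal orbits, so (4.1.1) holds. Let $P(t)$ be the orthogonal projection onto the horizontal space along this geodesic.

We claim that $P$ extends smoothly to $t=0$ (cf. [Wi]). Write $\mathfrak g=\mathfrak m\oplus\mathfrak h$ and $\mathfrak h=\mathfrak n\oplus\mathfrak h_v$. For $t>0$, the vertical space is spanned by the Killing fields $Z(t)$ with $Z\in\mathfrak m$, and by the fields $Z(t)/t$ with $Z\in\mathfrak n$. These fields are smooth at $t=0$. There they span the direct sum of the tangent space of the orbit and of $\mathfrak h\cdot v(s)$, which has the same dimension. This proves the claim.

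The same $\mathfrak m$ and $\mathfrak n$ work for all nearby $v$, so $P$ is smooth in $(\xi,s,v,t)$. Thus, for $v$ in a compact set of principal vectors, the width can be chosen uniformly, and $|P'|$ is uniformly bounded.

By O'Neill's formula, the curvature of a plane containing $\partial_tc$ exceeds that of its horizontal lift by at most $3|P'|^2$. This gives (4.1.2), with a uniform bound.

Finally, let $\tilde J=\partial_s\tilde c$. The horizontal lifts of $J$ and $J'$ are $P\tilde J$ and $PP'\tilde J+P\tilde J'$. The vector $\tilde J(0)=\tilde\gamma'(s)\in V_s$ is fixed by $H$, and hence is perpendicular to $\mathfrak h\cdot v(s)$. So $P\tilde J=\tilde J$ at $t=0$, and $|J|\to1$. Since $PP'P=0$, the term $PP'\tilde J$ vanishes at $t=0$. By (5.1), $\tilde J'(0)=\nabla_sv(s)$ is tangent to the orbit, so $P\tilde J'$ vanishes at $t=0$ as well. Hence $J'\to0$. Both $\tilde J(0)$ and $\tilde J'(0)$ are perpendicular to $v(s)$, so $J\perp\partial_tc$. This proves (4.1.3), and thus $p$ is tame. $\square$

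## 6. Proof of Corollaries 0.2 and 0.3

A soul has dimension less than $n$, and Conjecture 0.1 is trivial if it is a point. So assume that $\dim(S)\ge1$. Since $X^\circ$ is dense, (A3) rules out an open set of curvature $\ge\kappa>0$. Thus (A2) and (A3) together imply Conjecture 0.1.

*Proof of Corollary 0.2.* The first assertion follows from Theorem A. Suppose that the singular set has Hausdorff dimension less than $2$. If $\dim(S)\ge2$, then $S$ meets $X^\circ$, and we are done.

Otherwise $S$ is a circle, and we argue as follows (cf. [SY]). Pull back the covering $\mathbb R\to S$ by $\phi$, to get a covering $\tilde X\to X$. Then $\phi$ lifts to a $1$-Lipschitz retraction $\tilde\phi$ onto the lift of $S$, which is therefore a line. So $\tilde X=\mathbb R\times Y$, and this line is $\mathbb R\times\{o\}$. Letting $s'\to\pm\infty$ in
$$|\tilde\phi(s,y)-s'|^2\le(s-s')^2+|oy|^2,$$
we get $\tilde\phi(s,y)=s$. Hence $\phi$ is a submetry. Since $X$ is locally a product with an interval, no open set has curvature $\ge\kappa>0$. $\square$

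*Proof of Corollary 0.3.* In an orbit space, the regular set is the principal stratum, which is open and smooth. In a Euclidean polyhedral space, every point has a conical neighborhood, so the regular set is open and flat. In both cases $X$ is almost smooth, and Theorem B applies. $\square$

## References

[BGP] Yu. Burago, M. Gromov and G. Perel'man, *A. D. Alexandrov spaces with curvature bounded below*, Russian Math. Surveys 47 (1992), 1–58.

[CDM] J. Cao, B. Dai and J. Mei, *An extension of Perelman's soul theorem for singular spaces*, arXiv:0706.0565.

[CG] J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.

[GP] K. Grove and P. Petersen, *A radius sphere theorem*, Invent. Math. 112 (1993), 577–583.

[Li] X. Li, *Nonnegatively curved Alexandrov spaces with souls of codimension two*, Trans. Amer. Math. Soc. 367 (2015), 3901–3928.

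[LR] X. Li and X. Rong, *Open Alexandrov spaces of nonnegative curvature*, arXiv:2311.15174.

[LS] Y. Liokumovich and B. Staffa, *Generic density of geodesic nets*, arXiv:2107.12340.

[OS] Y. Otsu and T. Shioya, *The Riemannian structure of Alexandrov spaces*, J. Differential Geom. 39 (1994), 629–658.

[Pe1] G. Perel'man, *Alexandrov's spaces with curvatures bounded from below II*, preprint, 1991.

[Pe2] G. Perel'man, *Elements of Morse theory on Aleksandrov spaces*, St. Petersburg Math. J. 5 (1994), 205–213.

[Pe3] G. Perel'man, *Proof of the soul conjecture of Cheeger and Gromoll*, J. Differential Geom. 40 (1994), 209–212.

[Pet1] A. Petrunin, *Parallel transportation for Alexandrov space with curvature bounded below*, Geom. Funct. Anal. 8 (1998), 123–148.

[Pet2] A. Petrunin, *Semiconcave functions in Alexandrov's geometry*, Surveys in Differential Geometry 11 (2007), 137–201.

[RW1] X. Rong and Y. Wang, *Finite quotient of join in Alexandrov geometry*, arXiv:1609.07747.

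[RW2] X. Rong and Y. Wang, *The Soul Conjecture in Alexandrov geometry in dimension 4*, arXiv:1802.04992.

[Sh] V. Sharafutdinov, *The Pogorelov–Klingenberg theorem for manifolds homeomorphic to $\mathbb R^n$*, Siberian Math. J. 18 (1977), 649–657.

[SY] T. Shioya and T. Yamaguchi, *Collapsing three-manifolds under a lower curvature bound*, J. Differential Geom. 56 (2000), 1–66.

[Wi] B. Wilking, *A duality theorem for Riemannian foliations in nonnegative sectional curvature*, Geom. Funct. Anal. 17 (2007), 1297–1320.

[Ya] T. Yamaguchi, *Collapsing 4-manifolds under a lower curvature bound*, arXiv:1205.0323.

[Yo] T. Yokota, *A rigidity theorem in Alexandrov spaces with lower curvature bound*, Math. Ann. 353 (2012), 305–331.
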